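\documentclass[reqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\TT}{\mathsf{T}}
\newcommand{\wt}{\widetilde}
\newcommand{\Eb}{E^{\mathrm b}_X}
\DeclareMathOperator{\Dim}{Dim}
\DeclareMathOperator{\dom}{dom}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Hausdorff and packing spectra of branching random walks in $\R^d$: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For an $\R^d$-valued branching random walk on a supercritical Galton--Watson tree, Attia and Barral determined the Hausdorff and packing dimensions of the set of branches whose averages accumulate exactly on a given set $K$, with one exceptional null event for all $K$. We give a short proof of their theorem, with no moment assumption. Their uncountable family of inhomogeneous Mandelbrot measures is replaced by a single percolation recursion, followed by a deterministic Moran construction. We also show by examples that the original statement needs two provisos, which matter only when the domain of the Laplace transform has empty interior.
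\end{abstract}

\section{Introduction}

\subsection{Foreword about steering a walk on the dyadic tree}

Attach independent copies of a real random variable $X$ to the vertices of the dyadic tree, and add them up along the branches. By Cram\'er's theorem, the expected number of descendants of a vertex, $k$ generations later, with displacement close to $k\alpha$ is about $e^{kf(\alpha)}$, where
$$
f(\alpha)=\log 2+\inf_{q\in\R}\big(\log\E(e^{qX})-q\alpha\big).
$$
Suppose that every vertex really had that many such descendants whenever $f(\alpha)>0$. One could then cut time into blocks of lengths $1,2,3,\ldots$ and prescribe a velocity $\alpha$ on each block. The result would be a Cantor set on which the averages are known and whose dimensions are found by counting. Birkhoff averages on a full shift are studied in this way.

In a random tree some vertices fail. Moreover, there are uncountably many sequences of velocities, so one cannot discard a null event for each of them. Our observation is that the failing vertices can be pruned once, before any velocity is chosen. Call a vertex good if, for \emph{each} velocity in a list, it has enough good descendants at the end of the next block. Chebyshev's inequality and a union bound show that good vertices exist, even when the lists exhaust a dense set of velocities. From a good vertex, all the Cantor sets we need can be built with no further use of probability.

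\subsection{Setting and statement of the main result}

We keep the framework of \cite{AB}. Each finite word $u$ over $\N_+=\{1,2,\ldots\}$ carries an independent copy $(N_u,X_{u1},X_{u2},\ldots)$ of a random element $(N,X_1,X_2,\ldots)$ of $\N_+\times(\R^d)^{\N_+}$. The only assumption is $1<\E(N)\le\infty$. The children of $u$ are $u1,\ldots,uN_u$, and $\TT_k(u)$ is the finite set of its descendants $k$ generations later. Put $\TT_n=\TT_n(\emptyset)$ and $\TT=\bigcup_n\TT_n$.

Write $|u|$ for the length of $u$, $[u]$ for the cylinder of infinite words starting with $u$, and $t_{|n}$ for the prefix of length $n$ of $t$. The boundary $\partial\TT$ consists of the infinite words whose prefixes all lie in $\TT$. Two infinite words are at distance $e^{-n}$ if their longest common prefix has length $n$. Hausdorff and packing dimensions are denoted by $\dim$ and $\Dim$ (see Section~\ref{app}).

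The branching random walk is $S_n(t)=\sum_{k=1}^nX_{t_{|k}}$, for $t$ of length at least $n$. For $K\subset\R^d$ let
\begin{align*}
E_X(K)&=\{t\in\partial\TT:\ \text{the set of limit points of $(S_n(t)/n)_{n\ge1}$ in $\R^d$ is $K$}\},\\
\Eb(K)&=\{t\in E_X(K):\ (S_n(t)/n)_{n\ge 1}\text{ is bounded}\}.
\end{align*}
Thus $\Eb(\{\alpha\})$ is the usual level set, on which $S_n(t)/n\to\alpha$. Let $\mathcal K$ be the class of non-empty closed sets $K\subset\R^d$ whose closed $\delta$-neighborhood $K_\delta$ is pathwise connected for every $\delta>0$. It contains all non-empty closed connected sets.

Let $\nu(B)=\E\,\#\{i\le N:X_i\in B\}$ be the intensity measure of the increments, and let $C$ be the closed convex hull of its support. Define
$$
\wt P(q)=\log\int e^{\langle q|x\rangle}\,\nu(dx),\qquad
\wt P^*(\alpha)=\inf_{q\in\R^d}\big(\wt P(q)-\langle q|\alpha\rangle\big),
$$
and
$$
\dom\wt P=\{q:\wt P(q)<\infty\},\qquad I=\{\alpha\in C:\wt P^*(\alpha)\ge0\}.
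$$
The function $\wt P^*$ is concave (it is identically $+\infty$ if $\dom\wt P=\emptyset$), so $I$ is convex.

\subsubsection{Earlier approaches}

The classical lower bound for a level set comes from a Mandelbrot measure carried by it. Under moment assumptions, these measures can be controlled simultaneously for all levels in the interior of $I$ \cite{Ba,At}. To reach the remaining levels and the sets $E_X(K)$, Attia and Barral \cite{AB} build an uncountable family of inhomogeneous Mandelbrot martingales. They prove that these converge uniformly and do not degenerate, and then obtain, uniformly again, the dimensions of the limit measures and a law of large numbers under each of them. Their later paper \cite{AB2}, which allows other metrics, also rests on such measures. We know of no other proof of the full theorem. An analogue on free groups appears in \cite{LMW}.

A second line of work uses embedded Galton--Watson processes, as in Kingman \cite{Ki} and Biggins \cite{Bi}. By a percolation argument of this kind, Lyons and Pemantle \cite[Theorem~4]{LP}, with a contribution of Peres, found the Hausdorff dimension of one level set at a time, for independent and identically distributed real increments. Our proof belongs to this second line.

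\subsubsection{Main result}

\begin{thm}\label{main}
With probability 1, $\dim\partial\TT=\Dim\partial\TT=\wt P(0)=\sup_I\wt P^*$, and the following holds for every $K\in\mathcal K$. The set $E_X(K)$ is non-empty exactly when $K\subset I$, and then:
\begin{enumerate}
\item $\dim E_X(K)=\inf_K\wt P^*$;
\item if $K$ is compact, $\Dim\Eb(K)=\sup_K\wt P^*$ and $\dim\Eb(K)=\inf_K\wt P^*$;
\item if $K$ is not compact, $\Dim E_X(K)=\Dim\partial\TT$.
\end{enumerate}
\end{thm}

This is Theorem~1.1 of \cite{AB} (we refer to the arXiv text), with two provisos. There, $I$ is defined without the condition $\alpha\in C$. Also, the packing formula for compact $K$ is stated for $E_X(K)$, although its proof in \cite[Section~2.3]{AB} takes the averages to be bounded. The next proposition recovers the original wording in particular whenever $\dom\wt P$ has an interior point.

\begin{prop}\label{compare}
\begin{enumerate}
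\item If $\dom\wt P\neq\emptyset$ or $C=\R^d$, then $I=\{\alpha\in\R^d:\wt P^*(\alpha)\ge0\}$.
\item If $\dom\wt P$ has non-empty interior or is contained in $\{0\}$, then Theorem~\ref{main}(2) also holds with $E_X(K)$ in place of $\Eb(K)$.
\end{enumerate}
\end{prop}

\subsection*{Examples and comments}

(1) \emph{The condition $\alpha\in C$ cannot be dropped.} Let $d=1$ and $\E(N)=\infty$, and let the $X_i$ be uniform on $\{0,1\}$ and independent of $N$. Then $\wt P^*\equiv+\infty$, but $E_X(\{2\})$ is empty.

\medskip\noindent
(2) \emph{Boundedness cannot be dropped.} Let $d=2$, $N=3$, $X_1=(0,0)$, $X_2=(1,0)$ and $X_3=(0,Y)$, where $\P(Y=y)=c/(1+y^2)$ for $y\in\mathbb Z$. For $\alpha=(1,0)$ one has $\wt P^*(\alpha)=0$, but $\Dim E_X(\{\alpha\})\ge\frac12\log2$ almost surely. The averages can jump far away and back without creating a limit point; see Section~\ref{example}.

\medskip\noindent
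(3) \emph{Origin of the ingredients.} From \cite{AB} we take the truncation, the first moment upper bounds, the chains through $K$, and the idea of making detours when $K$ is unbounded. Lemma~\ref{cramer} uses Cram\'er's change of measure, and Proposition~\ref{types} is the embedding argument of \cite{Ki,Bi}. The recursion on good vertices goes back to Chayes, Chayes and Durrett \cite{CCD} and to Pakes and Dekking \cite{PD}; Dayan \cite{Da} extended it to general constraints on the set of children. Moran constructions by concatenation are standard for Birkhoff averages and divergence points \cite{FFW,Ol,BOS}.

Our contribution is to run the recursion for a growing list of velocities (Proposition~\ref{good}), which removes the whole analysis of inhomogeneous Mandelbrot measures. Two smaller changes remove the case distinctions of \cite{AB}. Lemma~\ref{cramer} treats all laws at once, including $\dom\wt P=\emptyset$. In Lemma~\ref{path} the detours stop short of their target, so that they automatically escape to infinity.

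\medskip
Section~\ref{proof} proves Theorem~\ref{main}. Besides the Chebyshev inequality, the Borel--Cantelli lemma and the weak law of large numbers, it uses the mass distribution principle (Section~\ref{app}) and one textbook fact \cite[Chapter~I, Section~6]{AN}:
\begin{quote}
(GW) If a Galton--Watson process $(Z_j)$ with $Z_0=1$ has bounded offspring number of mean $m>1$, then $Z_j/m^j$ converges almost surely to a limit of mean~$1$.
\end{quote}
Section~\ref{provisos} concerns only the two provisos and is not needed for the theorem. The results of \cite{AB} on free energy and on $0$-$\infty$ laws are not discussed.

\section{Dimensions of the sets $E_X(K)$. Proof of Theorem~\ref{main}}\label{proof}

\subsection{Truncations of $\wt P$}

Write $B(x,r)$ for the closed Euclidean ball. For $A\in\N_+$ let
$$
\nu_A(B)=\E\,\#\{i\le N\wedge A:\ \|X_i\|\le A,\ X_i\in B\},\qquad
\wt P_A(q)=\log\int e^{\langle q|x\rangle}\,\nu_A(dx).
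$$
We only consider $A$ so large that $\nu_A\ne0$. Then $\wt P_A$ is finite and smooth. As $A\to\infty$, we have $\nu_A\uparrow\nu$ and $\wt P_A\uparrow\wt P$.

The barycenter $b_A$ of $\nu_A$ lies in $C$, and Jensen's inequality gives $\wt P(q)\ge\wt P_A(0)+\langle q|b_A\rangle$ for all $q$. Hence $\wt P^*(b_A)\ge\wt P_A(0)$. Since $\wt P^*\le\wt P(0)$ everywhere, it follows that
\begin{equation}\label{sup}
\sup_I\wt P^*=\wt P(0)=\log\E(N)>0.
\end{equation}

\begin{lem}\label{cramer}
Let $\alpha\in C$, $r>0$, and let $h<\wt P^*(\alpha)$ be real. There are $A,\ell\in\N_+$ such that $\nu_A^{*\ell}\big(B(\ell\alpha,2\ell r)\big)>e^{\ell h}$, where $\nu_A^{*\ell}$ is the $\ell$-fold convolution.
\end{lem}

\begin{proof}
Set $\Phi_A(q)=\wt P_A(q)-\langle q|\alpha\rangle+r\|q\|$. Choose finitely many points $x_i$ in the support of $\nu$ with a convex combination within $r/3$ of $\alpha$. There is $c>0$ such that $\nu_A(B(x_i,r/3))\ge c$ for all $i$ and all large $A$. For these $A$,
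$$
\Phi_A(q)\ge\log c+\max_i\langle q|x_i-\alpha\rangle+\tfrac23r\|q\|\ge\log c+\tfrac13r\|q\|.
$$
So the sets $\{\Phi_A\le h\}$ are compact. They decrease with $A$, and their intersection is empty because $\lim_A\Phi_A\ge\wt P^*(\alpha)>h$. Fix $A$ for which this set is empty.

Let $q$ minimize $\Phi_A$ and put $\beta=\nabla\wt P_A(q)$. Minimality gives $\langle v|\beta-\alpha\rangle+r\|v\|\ge0$ for all $v$, so $\|\beta-\alpha\|\le r$. Differentiating $\theta\mapsto\Phi_A(\theta q)$ at $\theta=1$ gives $\langle q|\beta-\alpha\rangle+r\|q\|=0$. Therefore
$$
\wt P_A(q)-\langle q|\beta\rangle=\Phi_A(q)>h.
$$
Take $\epsilon\in(0,r)$ with $\Phi_A(q)-\epsilon\|q\|>h$. The probability measure $\rho(dx)=e^{\langle q|x\rangle-\wt P_A(q)}\nu_A(dx)$ has mean $\beta$, and
$$
\nu_A^{*\ell}\big(B(\ell\alpha,2\ell r)\big)\ge\nu_A^{*\ell}\big(B(\ell\beta,\ell\epsilon)\big)
\ge e^{\ell(\Phi_A(q)-\epsilon\|q\|)}\,\rho^{*\ell}\big(B(\ell\beta,\ell\epsilon)\big).
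$$
The last factor tends to $1$ as $\ell\to\infty$, by the weak law of large numbers.
\end{proof}

\subsection{Upper bounds for the Hausdorff and packing dimensions}

For $U\subset\R^d$ let $R_n(U)=\#\{u\in\TT_n:S_n(u)/n\in U\}$.

\begin{prop}\label{first}
With probability 1, for every $\alpha\in\R^d$ and every rational $h>\wt P^*(\alpha)$, there is an open ball $U\ni\alpha$ such that
\begin{equation}\label{sum}
\sum_{n\ge1}e^{-nh}R_n(U)<\infty.
\end{equation}
\end{prop}

\begin{proof}
Given $\alpha$ and $h$, choose $q$, $\eta>0$ and an open ball $U\ni\alpha$ with rational center and radius such that $\wt P(q)-\langle q|x\rangle\le h-\eta$ for $x\in U$. Since $\E\sum_{u\in\TT_n}e^{\langle q|S_n(u)\rangle}=e^{n\wt P(q)}$, we get $\E(R_n(U))\le e^{n(h-\eta)}$. So \eqref{sum} holds almost surely, and only countably many pairs $(U,h)$ occur.
\end{proof}

\begin{cor}\label{upper}
With probability 1, $\Dim\partial\TT\le\wt P(0)$, and for all $K\in\mathcal K$:
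\begin{enumerate}
\item if $K\not\subset I$, then $E_X(K)=\emptyset$;
\item if $K\subset I$, then $\dim E_X(K)\le\inf_K\wt P^*$;
\item if $K\subset I$ is compact, then $\Dim\Eb(K)\le\sup_K\wt P^*$.
\end{enumerate}
\end{cor}

\begin{proof}
For $h>\wt P(0)$ the series $\sum_ne^{-nh}\#\TT_n$ has finite mean, so $\Dim\partial\TT\le h$ almost surely by Lemma~\ref{mass}(1).

(1) Almost surely all increments in $\TT$ lie in $C$, hence so do all limit points of averages. If $\wt P^*(\alpha)<0$, then \eqref{sum} with $h=0$ shows that $\alpha$ is a limit point along no branch.

(2) Let $\alpha\in K$, and let $h$ and $U$ be as in Proposition~\ref{first}. For every $m$, the cylinders counted by the $R_n(U)$, $n\ge m$, cover $E_X(K)$. So $\mathcal H^h(E_X(K))=0$.

(3) Let $h>\sup_K\wt P^*$ be rational. By compactness, \eqref{sum} holds for an open set $U\supset K$. Every $t\in\Eb(K)$ belongs to one of the sets $\{t\in\partial\TT:S_n(t)/n\in U\text{ for all }n\ge m\}$, $m\ge1$. Each of them has packing dimension at most $h$ by Lemma~\ref{mass}(1).
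\end{proof}

\subsection{Lower bounds via good words}

\subsubsection{A countable family of types}

A \emph{type} is a triple $\tau=(a,r,h)$, where $a\in\Q^d$ is a velocity, and the positive rationals $r$ and $h$ are a tolerance and a growth rate. For a word $u$ and $k\ge1$, let
$$
G_k(u,\tau)=\big\{v\in\TT_k(u):\ \|S_{|u|+i}(v)-S_{|u|}(u)-ia\|\le rk\ \text{ for }0\le i\le k\big\}.
$$
The law of $\#G_k(u,\tau)$ does not depend on $u$. Call $\tau$ \emph{admissible} if $e^{-kh}\#G_k(\emptyset,\tau)\to\infty$ almost surely. The admissible types form a deterministic countable set.

\begin{prop}\label{types}
Let $\alpha\in I$, $\epsilon>0$, and let $s<\wt P^*(\alpha)$ be real. There is an admissible type $(a,r,h)$ with $\|a-\alpha\|+r\le\epsilon$ and $h>s$.
\end{prop}

\begin{proof}
If $\wt P^*(\alpha)=0$, then by \eqref{sup} and concavity $\wt P^*$ is positive at points of $I$ arbitrarily close to $\alpha$. So we may assume $\wt P^*(\alpha)>0$. Choose rational $h$, $\delta$ and $a$ with
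$$
\max(s,0)<h<\wt P^*(\alpha),\qquad 0<\delta\le\epsilon/5,\qquad\|a-\alpha\|\le\delta.
$$
We show that $\tau=(a,4\delta,h)$ is admissible. By Lemma~\ref{cramer} there are $A$ and $\ell$ such that
$$
m:=\nu_A^{*\ell}\big(B(\ell a,3\ell\delta)\big)>e^{\ell h}>1.
$$

Call $v\in\TT_\ell(u)$ an \emph{heir} of $u$ if its last $\ell$ letters are at most $A$, and its last $\ell$ increments have norm at most $A$ and sum in $B(\ell a,3\ell\delta)$. The number of heirs is at most $A^\ell$ and has mean $m$. The successive generations of heirs of $u$ form a Galton--Watson process $(Z_j(u))_{j\ge0}$. By (GW), the event $\{\lim_jZ_j(u)/m^j>0\}$ has a positive probability, which does not depend on $u$. Given $\TT_n$, these events are independent for $u\in\TT_n$. Moreover $\#\TT_n\to\infty$ almost surely, since $N\ge1$ and $\P(N\ge2)>0$. So almost surely the event occurs for some $u\in\TT$. Fix such a $u$.

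For $k\ge|u|$, let $j=\lceil(k-|u|)/\ell\rceil$ and consider the prefixes $v$ of length $k$ of the $j$-th generation of heirs of $u$. There are at least $A^{-\ell}Z_j(u)\ge c\,m^{k/\ell}$ of them, and each satisfies
$$
\|S_i(v)-ia\|\le3\delta i+c'\qquad(0\le i\le k).
$$
Here $c,c'>0$ do not depend on $k$ or $v$; the constant $c'$ accounts for the path to $u$ and for fewer than $\ell$ increments of norm at most $A$. These prefixes lie in $G_k(\emptyset,\tau)$ once $\delta k\ge c'$. Since $m^{1/\ell}>e^h$, the type $\tau$ is admissible.
\end{proof}

\subsubsection{Good words}

Let $M_k=k(k+1)/2$. The $k$-th \emph{block} is the time interval from $M_{k-1}$ to $M_k$, of length $k$.

\begin{prop}\label{good}
There are deterministic sets of types $D_k$, $k\ge1$, and a random set of words, called good, with the following properties.
\begin{enumerate}
\item Each admissible type belongs to $D_k$ for all large $k$.
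\item If $u$ is good, $|u|=M_{k-1}$ and $\tau=(a,r,h)\in D_k$, then $G_k(u,\tau)$ contains at least $e^{kh}$ good words.
\item With probability 1, $\TT_{M_k}$ contains a good word for infinitely many $k$.
\end{enumerate}
\end{prop}

\begin{proof}
Give the admissible types positive weights $\eta(\tau)$ of total sum at most $1/2$. For $\tau=(a,r,h)$ admissible,
$$
\pi_k(\tau):=\P\big(\#G_k(\emptyset,\tau)<4e^{kh}\big)+e^{-kh}\longrightarrow0\qquad(k\to\infty).
$$
Let $D_k$ be the set of admissible $\tau$ with $\pi_k(\tau)\le\eta(\tau)$. Then (1) holds. The sums $\epsilon_k=\sum_{\tau\in D_k}\pi_k(\tau)$ are at most $1/2$, and they tend to $0$ by dominated convergence.

Declare all words of length $M_0,M_1,\ldots$ to be $0$-good. A word $u$ of length $M_{k-1}$ is $(p+1)$-good if, for every $\tau=(a,r,h)\in D_k$, at least $e^{kh}$ elements of $G_k(u,\tau)$ are $p$-good. By induction, $(p+1)$-good implies $p$-good, and whether $u$ is $p$-good depends only on the random vectors carried by $u$ and its extensions. Call $u$ \emph{good} if it is $p$-good for all $p$. Since $G_k(u,\tau)$ is finite, (2) holds.

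We claim that for all $p\ge0$,
\begin{equation}\label{rec}
\P(u\text{ is not $p$-good})\le\epsilon_k\qquad(k\ge1,\ |u|=M_{k-1}).
\end{equation}
This is clear for $p=0$. Assume it for $p$, and let $|u|=M_{k-1}$ and $\tau=(a,r,h)\in D_k$. The set $G_k(u,\tau)$ is determined by the vectors carried by words of length less than $M_k$. Given this set, its elements are therefore $p$-good independently, each with probability at least $1-\epsilon_{k+1}\ge1/2$. If there are $g\ge4e^{kh}$ of them, Chebyshev's inequality shows that fewer than $g/4$ are $p$-good with probability at most $4/g\le e^{-kh}$. So $u$ fails the requirement for $\tau$ with probability at most $\pi_k(\tau)$. Summing over $\tau\in D_k$ gives \eqref{rec} for $p+1$.

The word $11\cdots1$ of length $M_k$ belongs to $\TT$. By \eqref{rec} it is good with probability at least $1-\epsilon_{k+1}$, which tends to $1$. This gives (3).
\end{proof}

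\subsubsection{Moran sets and their dimensions}

From now on we fix an outcome for which Proposition~\ref{good}(3) holds. \emph{No further null event is discarded}, so the lower bounds hold for all $K$ at once.

\begin{prop}\label{moran}
Let $(\alpha_j)_{j\ge1}$ be a sequence in $I$ with $\|\alpha_{j+1}-\alpha_j\|\to0$, and let $K$ be its set of limit points. There is a non-empty set $F\subset E_X(K)$ such that
$$
\dim F\ge\liminf_{j\to\infty}\wt P^*(\alpha_j)\qquad\text{and}\qquad\Dim F\ge\limsup_{j\to\infty}\wt P^*(\alpha_j).
$$
If $(\alpha_j)$ is bounded, then $F\subset\Eb(K)$.
\end{prop}

\begin{proof}
By Proposition~\ref{types}, choose admissible types $\tau_j=(a_j,r_j,h_j)$ with
\begin{equation}\label{choice}
\|a_j-\alpha_j\|+r_j\le1/j,\qquad h_j>\min\big(\wt P^*(\alpha_j),j\big)-1/j.
\end{equation}
Next choose integers $1\le k_1<k_2<\cdots$ such that, with $n_j=M_{k_j}$, the set $\TT_{n_1}$ contains a good word $w$, the type $\tau_j$ belongs to $D_k$ for all $k>k_j$, and
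\begin{equation}\label{long}
n_{j+1}\ge j\Big(n_j+\max_{u\in\TT_{n_j}}\|S_{n_j}(u)-n_j\alpha_j\|\Big).
\end{equation}
Write $j(k)=j$ when $k_j<k\le k_{j+1}$.

Let $V_{k_1}=\{w\}$. For $k>k_1$, let $V_k$ consist of the good words in the sets $G_k(u,\tau_{j(k)})$, $u\in V_{k-1}$. By Proposition~\ref{good}(2), each $u\in V_{k-1}$ has at least $e^{kh_{j(k)}}$ descendants in $V_k$. So
$$
F=\bigcap_{k\ge k_1}\bigcup_{v\in V_k}[v]
$$
is a non-empty compact subset of $\partial\TT$. Let $\mu$ be the probability measure on $F$ that shares the mass of each $u\in V_{k-1}$ equally among its descendants in $V_k$. Fix $t\in F$.

\smallskip
\emph{The averages.} Let $n_j<n\le n_{j+1}$, and let $k$ satisfy $M_{k-1}<n\le M_k$. For $k_j<i\le k$, by \eqref{choice}, the displacement along $t$ over any initial part of block $i$ differs by at most $i/j$ from that of uniform motion with velocity $\alpha_j$. These errors add up to at most $M_k/j\le2n/j$. Hence
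\begin{equation}\label{track}
\|S_n(t)-n\alpha_j\|\le\|S_{n_j}(t)-n_j\alpha_j\|+2n/j.
\end{equation}
Taking $n=n_{j+1}$ and using \eqref{long}, we get $\|S_{n_{j+1}}(t)/n_{j+1}-\alpha_j\|\le3/j$. Insert this bound, at rank $j-1$, into \eqref{track}. For $j\ge2$ and $n_j<n\le n_{j+1}$ we obtain
$$
\Big\|\frac{S_n(t)}n-\alpha_j\Big\|\le\frac3{j-1}+\|\alpha_j-\alpha_{j-1}\|+\frac2j.
$$
The right side tends to $0$. So $t\in E_X(K)$, and the averages are bounded if $(\alpha_j)$ is.

\smallskip
\emph{The dimensions.} By construction,
$$
-\log\mu([t_{|M_k}])\ge\sum_{i=k_1+1}^k i\,h_{j(i)}.
$$
Since $\mu([t_{|n}])$ is non-increasing in $n$ and $M_{k+1}/M_k\to1$, this gives
$$
\liminf_{n\to\infty}-\frac1n\log\mu([t_{|n}])\ge\liminf_{j\to\infty}h_j.
$$
Keeping only the terms with $j(i)=j$, and using \eqref{long}, we also get
$$
-\log\mu([t_{|n_{j+1}}])\ge(n_{j+1}-n_j)h_j\ge(1-1/j)\,n_{j+1}h_j.
$$
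So $\limsup_n-\frac1n\log\mu([t_{|n}])\ge\limsup_jh_j$. Lemma~\ref{mass}(2) and \eqref{choice} finish the proof.
\end{proof}

\subsubsection{Choice of the velocities and end of the proof}

\begin{lem}\label{path}
Let $K\in\mathcal K$ with $K\subset I$. There is a sequence $(\alpha_j)$ in $I$ whose set of limit points is $K$, such that $\|\alpha_{j+1}-\alpha_j\|\to0$ and
$$
\liminf_{j\to\infty}\wt P^*(\alpha_j)\ge\inf_K\wt P^*,\qquad
\limsup_{j\to\infty}\wt P^*(\alpha_j)=
\begin{cases}\sup_K\wt P^*&\text{if $K$ is compact},\\ \wt P(0)&\text{otherwise}.\end{cases}
$$
If $K$ is compact, the sequence lies in $K$.
\end{lem}

\begin{proof}
For every $\delta>0$, any two points of $K$ are joined by a finite chain in $K$ with steps at most $3\delta$: subdivide a path in $K_\delta$, and replace each subdivision point by a nearest point of $K$. Take a countable dense subset of $K$ on which $\wt P^*$ has supremum $\sup_K\wt P^*$. List it so that each element appears infinitely often, and join the $m$-th term to the next by a chain with steps at most $1/m$. The resulting sequence $(\alpha_j)$ is as required if $K$ is compact or if $\sup_K\wt P^*=\wt P(0)$.

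Otherwise $K$ is unbounded, and by \eqref{sup} there are $\gamma_m\in I$ with $\wt P^*(\gamma_m)\ge\sup_K\wt P^*$ and $\wt P^*(\gamma_m)\to\wt P(0)$. Choose $j_1<j_2<\cdots$ with $\|\alpha_{j_m}\|\ge m(m+\|\gamma_m\|)$. At position $j_m$, insert a round trip from $\alpha_{j_m}$, with steps at most $1/m$, to the other end of the segment
$$
L_m=\{\lambda\alpha_{j_m}+(1-\lambda)\gamma_m:\ 1/m\le\lambda\le1\}\subset I.
$$
Every point of $L_m$ has norm at least $\|\alpha_{j_m}\|/m-\|\gamma_m\|\ge m$, so no limit point is added. By concavity, $\wt P^*\ge\inf_K\wt P^*$ on $L_m$, and $\wt P^*\ge(1-1/m)\wt P^*(\gamma_m)$ at the end $\lambda=1/m$. The new sequence is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $K\in\mathcal K$ with $K\subset I$. Apply Proposition~\ref{moran} to the sequence of Lemma~\ref{path}. We get a non-empty set $F\subset E_X(K)$ with $\dim F\ge\inf_K\wt P^*$. If $K$ is compact, then $F\subset\Eb(K)$ and $\Dim F\ge\sup_K\wt P^*$. If not, $\Dim F\ge\wt P(0)$. Taking singletons for $K$ and using \eqref{sup} gives $\dim\partial\TT\ge\wt P(0)$. Corollary~\ref{upper} supplies all the reverse inequalities, and the emptiness of $E_X(K)$ when $K\not\subset I$.
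\end{proof}

\section{The two provisos. Proofs of Proposition~\ref{compare} and of Example (2)}\label{provisos}

\subsection{Proof of Proposition~\ref{compare}}

(1) There is nothing to prove if $C=\R^d$. Let $q\in\dom\wt P$ and $\alpha\notin C$. Choose $v$ with $\langle v|x-\alpha\rangle\le-1$ for all $x\in C$. For $\lambda>0$,
$$
\wt P(q+\lambda v)-\langle q+\lambda v|\alpha\rangle\le\wt P(q)-\langle q|\alpha\rangle-\lambda.
$$
Hence $\wt P^*(\alpha)=-\infty$.

\medskip\noindent
(2) If $\dom\wt P\subset\{0\}$, then $\wt P^*\equiv\wt P(0)$, and the claim follows from $\Eb(K)\subset E_X(K)\subset\partial\TT$.

Now let $q$ be interior to $\dom\wt P$. Then $J=\int e^{\langle q|x\rangle+\epsilon\|x\|}\nu(dx)$ is finite for some $\epsilon>0$, and
$$
\E\sum_{u\in\TT_n}e^{\langle q|S_n(u)\rangle+\epsilon\|X_u\|}=Je^{(n-1)\wt P(q)}.
$$
So almost surely there is $c>0$ such that $\langle q|S_n(u)\rangle+\epsilon\|X_u\|\le cn$ for all $n\ge1$ and $u\in\TT_n$.

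Let $K\in\mathcal K$ be compact, $R>\max_{\alpha\in K}\|\alpha\|$, $t\in E_X(K)$ and $y_n=S_n(t)/n$. If $n\ge2$ and $\|y_n\|\le R$, the last bound gives $\|y_{n-1}\|\le R':=2R+2(c+R\|q\|)/\epsilon$. Only finitely many terms of $(y_n)$ lie in the shell $R\le\|y\|\le R'$, which is compact and disjoint from $K$. So for large $n$, $\|y_n\|\le R$ implies $\|y_{n-1}\|\le R$. As $\|y_n\|\le R$ infinitely often, the sequence is bounded. Thus $E_X(K)=\Eb(K)$.\qed

\subsection{Verification of Example (2)}\label{example}

Here $\wt P(q)=\log(2+e^{q_1})$ if $q_2=0$, and $\wt P(q)=\infty$ otherwise. So $\wt P^*(\alpha)=0$ for $\alpha=(1,0)$. Call the second coordinate of the walk its height; only the letter $3$ changes it.

Let $u\in\TT_n$ and let $y$ be an integer with $|y|\le n^2$. The probability that no $v\in\{1,2\}^{\lceil\sqrt n\rceil}$ satisfies $X_{uv3}=(0,y)$ is at most $\exp(-c\,2^{\sqrt n}/(1+n^4))$. There are $3^n(2n^2+1)$ pairs $(u,y)$. By the Borel--Cantelli lemma, almost surely such a $v$ exists for all these pairs once $n\ge n_0$.

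Start from the word $22\cdots2$ of length $n_0$, and repeat the following cycle, in which $n$ is the length at the start of the cycle:
\begin{enumerate}
\item[(a)] append a word $v3$ as above that raises the height from $0$ to $n^2$;
\item[(b)] append $n$ letters chosen freely in $\{1,2\}$;
\item[(c)] append $\lceil n^{3/2}\rceil$ letters equal to $2$;
\item[(d)] append a word $v'3$ as above that brings the height back to $0$.
\end{enumerate}
The cycle ends at length $n^{3/2}+O(n)$. Along the times of non-zero height, the norm of the average therefore tends to infinity. Along the other times the average tends to $\alpha$. So the compact set of branches obtained lies in $E_X(\{\alpha\})$. Choosing the free letters uniformly defines a measure on it. At the end of step (b) the length is $2n+O(\sqrt n)$, and each cylinder has mass at most $2^{-n}$. Lemma~\ref{mass}(2) gives $\Dim E_X(\{\alpha\})\ge\frac12\log2$.\qed

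\section{Appendix: two facts about dimensions}\label{app}

The balls of $\N_+^{\N_+}$ are the cylinders, and $[u]$ has diameter $e^{-|u|}$. For $s>0$ and $F\subset\N_+^{\N_+}$, let
$$
\mathcal H^s(F)=\lim_{m\to\infty}\inf\sum_ie^{-s|u_i|},\qquad
\overline{\mathcal P}^s(F)=\lim_{m\to\infty}\sup\sum_ie^{-s|u_i|}.
$$
The infimum is over coverings of $F$ by cylinders $[u_i]$ with $|u_i|\ge m$. The supremum is over disjoint families of such cylinders meeting $F$. Let $\mathcal P^s(F)$ be the infimum of $\sum_i\overline{\mathcal P}^s(F_i)$ over countable coverings $(F_i)$ of $F$. Then $\dim F=\inf\{s:\mathcal H^s(F)=0\}$ and $\Dim F=\inf\{s:\mathcal P^s(F)=0\}$, with $\inf\emptyset=\infty$. Both dimensions are monotone and countably stable, and $\dim\le\Dim$. The following facts are standard.

\begin{lem}\label{mass}
\begin{enumerate}
\item If $F$ meets $c_n$ cylinders of generation $n$ and $\sum_nc_ne^{-ns}<\infty$, where $s>0$, then $\Dim F\le s$.
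\item Let $\mu$ be a Borel probability measure on a compact set $F$, and let $s\in[0,\infty]$. If $\liminf_n-\frac1n\log\mu([t_{|n}])\ge s$ for all $t\in F$, then $\dim F\ge s$. If the same holds with $\limsup$, then $\Dim F\ge s$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The tails of the series bound $\overline{\mathcal P}^s(F)$, which therefore vanishes.

(2) Let $0<s'<s''<s$. In the first case there are $m$ and $F'\subset F$ with $\mu(F')>0$ such that $\mu([t_{|n}])\le e^{-ns'}$ for $t\in F'$ and $n\ge m$. Then $\mathcal H^{s'}(F)\ge\mu(F')>0$.

In the second case let $F'\subset F$ satisfy $\overline{\mathcal P}^{s'}(F')<\infty$. It meets $O(e^{ns'})$ cylinders of generation $n$. Those of mass at most $e^{-ns''}$ have total mass $O(e^{-n(s''-s')})$, and each point of $F'$ lies in one of them for infinitely many $n$. By the Borel--Cantelli lemma, $F'$ is $\mu$-negligible. So countably many such sets cannot cover $F$, and $\mathcal P^{s'}(F)=\infty$.
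\end{proof}

\end{document}
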